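\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ep}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUs}{\mathrm{MU}\langle6\rangle}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\hL}{\hat L}
\newcommand{\hu}{\hat u}
\newcommand{\hX}{\hat X}
\newcommand{\hF}{\hat F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
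\newcommand{\eps}{\varepsilon}
\newcommand{\six}{\tfrac16}

\begin{document}
\title{T-duality of string structures and elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T-dual gerbes have the same twisted K-theory. T-dual string structures are known to give the same reduced Courant algebroid, but their cohomological invariants have been left open. In this article we determine them. First, we prove that T-dual string structures on torus bundles are string cobordant over the base, so they have the same topological Witten genus. Next we extend the duality to circle actions with fixed points, where the two sides need no longer be cobordant. We prove that a string orientation of a complex orientable cohomology theory is T-duality invariant if and only if it is the $\sigma$-orientation of a Weierstrass curve. This holds over every coefficient ring. Finally, we show that away from $6$ the kernel of the Witten genus is generated by T-duality, and that string bordism modulo T-duality becomes $\TMF[\six]$ once the discriminant is inverted.
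\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

T-duality relates two torus bundles $X$ and $\hX$ over the same base, each carrying a gerbe. It has a differential geometric invariant, the reduced exact Courant algebroid \cite{CG}, and a cohomological one, twisted K-theory \cite{BEM,BS}. In the heterotic version of the duality the gerbes are replaced by string structures. Baraglia and Hekmati \cite{BH} constructed this duality and identified the transitive Courant algebroids of the two sides. Sheng, Xu and Zhu \cite{SXZ} took this parallel as a motivation for their morphism from string principal bundles to transitive Courant algebroids, and they left aside the question of what the cohomological invariants of T-dual string structures are. In this article we answer that question.

The program of Stolz and Teichner \cite{ST} suggests where to look. A family of string manifolds should define a family of field theories, and hence a class in the elliptic cohomology of the base. T-dual families should define the same field theories. So the objects to compare are two cohomology \emph{classes} on the base, obtained by integrating the string Thom classes along the fibres. Our first result says that for torus bundles they agree for a geometric reason.

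\begin{thm}\label{thm:A}
Let $V\to B$ be a spin vector bundle of rank $m$, let $\pi:X\to B$ and $\hat\pi:\hX\to B$ be principal $T^n$-bundles, and let $\xi$ and $\hat\xi$ be T-dual string structures on $\pi^*V$ and $\hat\pi^*V$. Then $(X,\xi)$ and $(\hX,\hat\xi)$ are cobordant over $B$, and their Thom classes satisfy
\[
\pi_!\,U_\xi=\hat\pi_!\,U_{\hat\xi}\qquad\text{in }\ \widetilde{\MString}{}^{\,m-n}(B^V).
\]
\end{thm}

This is proved in Section \ref{sec:free}. The same equality follows in $\tmf$, including at the primes $2$ and $3$. However, it also follows in every other string oriented theory, so torus bundles do not single out elliptic cohomology.

The situation changes when the circle fibres are allowed to shrink to points. In Section \ref{sec:deg} we extend T-duality to circle actions whose fixed set has codimension two. The extension exchanges two smooth families $(X,V_X)$ and $(\hX,V_{\hX})$ of closed manifolds with vector bundles, each satisfying the anomaly cancellation condition. A ring map $\varphi:\MString\to E$ assigns to such a family the integral $w_\varphi(X)\in E^*(B)$ of the Euler class of $V_X$. For the Witten genus this is the elliptic genus of the heterotic sigma model, cf.\ \cite{Wit}. We call $\varphi$ {\bf T-duality invariant} if $w_\varphi(X)=w_\varphi(\hX)$ for all dual pairs. Our main result is the following.

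\begin{thm}\label{thm:B}
Let $E$ be a complex orientable homotopy commutative ring spectrum. A ring map $\varphi:\MString\to E$ is T-duality invariant if and only if the formal group of $E$ is that of a Weierstrass curve $C$, possibly singular, in such a way that $\varphi$ restricts on $\MUs$ to the $\sigma$-orientation of $C$.
\end{thm}

Here the $\sigma$-orientation is that of Ando, Hopkins and Strickland \cite{AHS}. No prime is inverted and $\pi_*E$ may have torsion. The curve is not part of the input: it is constructed from the duality. In particular, T-duality forces the formal group to have height $1$, $2$ or $\infty$ at each point of positive characteristic.

Theorem \ref{thm:B} leads to a geometric construction of elliptic homology. The zero locus of a generic section of $V_X$ is a string manifold. For a space $S$, let $\cT_*(S)\subset\MString_*(S)$ be the subgroup generated by the differences of these zero loci, over all compact dual pairs whose common orbit space is mapped to $S$.

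\begin{thm}\label{thm:C}
\begin{enumerate}
\item[\rm(i)] The kernel of the Witten genus on $\MString_*[\six]$ is $\cT_*(\mathrm{pt})[\six]$, and the quotient is the ring of modular forms $\Z[\six,c_4,c_6]$.
\item[\rm(ii)] For every CW complex $S$, the string orientation of $\TMF$ induces an isomorphism
\[
\big(\MString_*(S)/\cT_*(S)\big)[\six][\Delta^{-1}]\ \cong\ \TMF_*(S)[\six].
\]
\end{enumerate}
\end{thm}

Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:ell}. One question remains open: in the presence of fixed points we do not prove invariance in $\tmf$ itself at the primes $2$ and $3$ (see Remark \ref{rmk:tmf}).

All three results come from the family of conics $x\hat x=\tau$. It is a Kaluza--Klein monopole \cite{GH}, and also the double point degeneration of Levine and Pandharipande \cite{LP}. Its two ends are a circle bundle and its T-dual, which gives Theorem \ref{thm:A}. Along the fixed set the cobordism acquires a third boundary component. The class of that component vanishes exactly when $\varphi$ satisfies the three-term identity of Weierstrass. Over $\C$ it is classical that this identity characterises the $\sigma$-function. In Appendix \ref{app} we prove the analogous statement for formal groups over an arbitrary ring. Its discrete counterpart is the theory of elliptic divisibility sequences and elliptic nets of Ward \cite{Ward} and Stange \cite{Stange}.

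Let us mention the closest earlier results. Theorem \ref{thm:C} is modelled on Totaro's description of the complex elliptic genus by flops \cite{Tot}, and on the construction of elliptic homology from $\mathbb{HP}^2$-bundles by Kreck and Stolz \cite{KS}. McTague \cite{McT} found another set of generators for the kernel in (i), the Cayley plane bundles; our proof does not use his result. The universal role of K-theory for the T-duality of gerbes was studied by Lind, Sati and Westerland \cite{LSW}. Dualities between twisted equivariant $\TMF$-modules appear in \cite{LY,GKMP}.

\section{Preliminaries on string orientations and theta monomials}\label{sec:pre}

\subsection{String structures and integration}

A string structure on a real virtual bundle is a lift of its classifying map to $BO\langle8\rangle$. For a spin bundle it is a trivialisation of the class $\lambda=\frac12p_1$. Obstruction theory gives the following fact.

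\begin{lem}\label{lem:unique}
Suppose that $H^1(S;\Z/2)=0$, $H^3(S;\Z)=0$, and $H^4(S;\Z)$ is torsion free. Then an oriented virtual bundle on $S$ with $w_2=0$ and $p_1=0$ has a string structure inducing its orientation, which is unique up to homotopy.
\end{lem}

A {\bf string orientation} is a map of homotopy commutative ring spectra $\varphi:\MString\to E$. It gives each virtual bundle $N$ with a string structure a Thom class $U_\varphi(N)$.

Let $f:X\to B$ be a proper smooth map of manifolds without boundary, and put $T_f=TX-f^*TB$. From now on we mostly omit pullbacks of bundles from the notation. Let $V$ be a vector bundle on $X$, let $U$ be a Thom class of $V-T_f$ in $E$, and let $\alpha\in E^*(X)$. We write $f_!(\alpha\, e(V))\in E^*(B)$ for the pullback of $\alpha U$ along
\[
\Sigma^\infty B_+\longrightarrow X^{-T_f}\longrightarrow X^{V-T_f},
\]
where the first map is the Pontryagin--Thom map and the second is the zero section. If $V-T_f$ has a string structure, we take $U=U_\varphi(V-T_f)$ and put
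\[
w_\varphi(X)=f_!(e(V)).
\]
This is the image under $\varphi$ of the string cobordism class over $B$ of the zero locus of a transverse section of $V$. It vanishes if $X$ bounds over $B$ together with $V$ and the string structure.

\subsection{Theta monomials and the $\sigma$-orientation}

Suppose now that $E$ is complex orientable, and fix a complex orientation with Thom classes $U_\C$ and Euler classes $e$. If a complex virtual bundle $N$ on $S$ has a string structure inducing its complex orientation, we obtain a unit
\[
\eps(N)=U_\varphi(N)/U_\C(N)\in E^0(S)^\times .
\]

Put $A=\pi_{\rm even}E$. Let $T$ be a torus with character lattice $\Lambda$, written additively, and let $z(\chi)$ be the Euler class of $\chi\in\Lambda$. For a basis $t_1,\dots,t_r$ of $\Lambda$, even classes on $BT$ lie in $R_\Lambda=A[[z(t_1),\dots,z(t_r)]]$, and $z(\chi+\chi')$ is given by the formal group law. A primitive character is part of a basis, so its Euler class is not a zero divisor. Let $\cM_\Lambda\supset R_\Lambda$ be obtained by inverting $z(\chi)$ for all primitive $\chi$.

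A virtual representation $N=\sum n_\chi[\chi]$ is {\bf balanced} if $\sum n_\chi\chi^2=0$ in $\mathrm{Sym}^2\Lambda$. This implies $\sum n_\chi\chi\equiv0 \bmod 2$. By Lemma \ref{lem:unique}, $N$ then has a unique string structure on $BT$, so $\eps(N)\in R_\Lambda^\times$ is defined. These units have three properties:
\begin{enumerate}
\item[(T1)] $\eps(N+N')=\eps(N)\eps(N')$ and $\eps([0])=1$;
\item[(T2)] $\eps$ is compatible with all homomorphisms of lattices;
\item[(T3)] $\eps([-\chi]-[\chi])\,z(-\chi)=-z(\chi)$.
\end{enumerate}
The last one holds because $[-\chi]-[\chi]$ is the zero real bundle with the reversed orientation, whose string Thom class is $-1$.

\begin{defi}
A {\bf theta system} on a formal group law over a commutative ring $A$ is a family of units $\eps(N)\in R_\Lambda^\times$, for all lattices $\Lambda$ and all balanced $N$, satisfying (T1)--(T3). If the characters occurring in a balanced $N$ are primitive, its {\bf theta monomial} is
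\[
\prod_\chi\theta(\chi)^{n_\chi}:=\eps(N)\prod_\chi z(\chi)^{n_\chi}\ \in\cM_\Lambda^\times .
\]
\end{defi}

A single symbol $\theta(\chi)$ has no meaning. Inside balanced monomials, however, one may multiply and cancel symbols and use $\theta(-\chi)=-\theta(\chi)$. One may also substitute variables, as long as the characters remain primitive. A linear relation between monomials with the same value of $\sum n_\chi\chi^2$ is understood after division by one of its terms. The theta monomials of $\varphi$ do not depend on the complex orientation.

The {\bf cubical structure} of a theta system is the monomial
\[
s(a,b,t)=\frac{\theta(a+b)\,\theta(t+a)\,\theta(t+b)}{\theta(a)\,\theta(b)\,\theta(t)\,\theta(t+a+b)} .
\]
It records the Thom class of $(1-L_1)(1-L_2)(1-L_3)$ on $(\mathbb{CP}^\infty)^3$. By \cite{AHS}, $\MU_*\MUs$ is free over $\MU_*$ and classifies cubical structures. In particular, it is generated as an $\MU_*$-algebra by the coefficients of the universal unit $\eps\big((1-L_1)(1-L_2)(1-L_3)\big)$, and $s$ determines the restriction of $\varphi$ to $\MUs$.

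Let $C$ be a Weierstrass curve $\y^2+a_1\x\y+a_3\y=\x^3+a_2\x^2+a_4\x+a_6$ over $A$. Its formal group $\hat C$ has the coordinate $z=-\x/\y$. The theorem of the cube gives it a canonical cubical structure $s_C$ \cite[Appendix B]{AHS}. As a function of $t$, it has divisor $(-a)+(-b)-(0)-(-a-b)$ and leading term $z(t)^{-1}$. Thus
\begin{equation}\label{eq:sC}
s_C(a,b,t)=-\frac{\y(t)-\mu\,\x(t)-\nu}{\x(t)-\x(a+b)},
\end{equation}
where $\y=\mu\x+\nu$ is the line through $-a$ and $-b$. We say that a theta system {\bf comes from $C$} if a strict isomorphism of its formal group with $\hat C$ carries $s$ to $s_C$. For the theta system of $\varphi$, this is what it means for $\varphi$ to restrict to the $\sigma$-orientation of $C$.

\section{T-dual string structures on torus bundles}\label{sec:free}

\subsection{T-dual pairs}

For Hermitian line bundles $L,\hL$ with first Chern classes $u,\hu$, put
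\[
J=L\otimes\hL^{-1},\qquad K=L+\hL^{-1}-J-\C .
\]
Then $c_1(K)=0$ and $p_1(K)=u^2+\hu^2-(u-\hu)^2$. Since this holds universally, $\lambda(K)=u\hu$. A unit vector $x\in L$ gives isomorphisms $\C\cong L$ and $\hL^{-1}\cong J$, so $K$ is trivialised on the circle bundle $S(L)$. In the same way a unit vector of $\hL^{-1}$ trivialises $K$, and hence so does a unit vector of $\hL$.

\begin{defi}\label{def:free}
Let $V$ be a spin bundle on a manifold $B$. Let $L_i,\hL_i$, $1\le i\le n$, be Hermitian line bundles with associated virtual bundles $K_i$, and let $\eta$ be a string structure on the spin bundle $V-\sum K_i$. On
\[
X=S(L_1)\times_B\dots\times_BS(L_n)\quad\text{and}\quad \hX=S(\hL_1)\times_B\dots\times_BS(\hL_n)
\]
all $K_i$ are trivialised, so $\eta$ induces string structures $\xi$ and $\hat\xi$ on the pullbacks of $V$. Such string structures are called {\bf T-dual}.
\end{defi}

\subsection{Cobordism theorem and comparison}

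The maps $\pi_!$ and $\hat\pi_!$ of Theorem \ref{thm:A} are formed with the framings of the vertical tangent bundles given by the torus actions.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let first $n=1$. Choose a section $\tau$ of $J$ which is transverse to zero and satisfies $|\tau|<1$. Put
\[
W=\{(x,\hat x)\in L\oplus\hL^{-1}\ :\ x\hat x=\tau,\ |x|\le1,\ |\hat x|\le1\}.
\]
The equation is transverse: this is clear where $(x,\hat x)\ne0$, and elsewhere it is the transversality of $\tau$. So $W$ is a manifold, proper over $B$, with relative tangent bundle $T_{W/B}=L+\hL^{-1}-J=K+\C$. Hence $\eta$ is a string structure on $V-T_{W/B}$.

The boundary has two disjoint parts, $\{|x|=1\}\cong S(L)$ and $\{|\hat x|=1\}\cong S(\hL^{-1})$. Near the first part we solve for $\hat x$. This cancels $\hL^{-1}$ against $J$ by multiplication with $x$, and leaves $T_{W/B}=L$, framed by the outward normal $x$ and the vector $ix$. This is exactly the trivialisation of $K$ that defines $\xi$, so the first part is $(X,\xi)$ with its framing. Likewise the second part carries $\hat\xi$. Inversion $S(\hL^{-1})\to S(\hL)$ reverses the circle action, so this part is $(\hX,\hat\xi)$ with the opposite framing. Integration over a boundary gives zero, and we obtain $\pi_!U_\xi-\hat\pi_!U_{\hat\xi}=0$.

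For general $n$ we replace $S(L_j)$ by $S(\hL_j)$ for one index $j$ at a time. The cobordism is the fibre product of the manifold $W$ of $(L_j,\hL_j)$ with the other $n-1$ circle bundles, on which the remaining $K_i$ are trivialised.
\end{proof}

Taking for $V$ a stable normal bundle of $B$, we get the following statement.

\begin{cor}
Closed string manifolds which are T-dual torus bundles over a spin manifold are string bordant. In particular they have the same class in $\pi_*\tmf$.
\end{cor}

\begin{ep}
These classes can be nonzero. Let $B=S^2$, let $L$ be trivial and let $\hL$ have degree $k$. Then $X=S^2\times S^1$, and $\xi$ differs from the bounding product structure by $\pm k\in H^3(X;\Z)$. So $X$, and hence also the dual lens space $\hX$, represents $\pm k$ in $\pi_3\tmf=\Z/24$. For the three-sphere with flux, compare \cite{GJW}.
\end{ep}

\begin{rmk}
Definition \ref{def:free} agrees with that of \cite{BH}, up to the sign convention for $\hu_i$. There one asks that the two string classes be T-dual in the ordinary sense over the spin frame bundle $P$ of $V$, which we may take of rank at least $5$. By \cite{BRS}, an ordinary T-duality over $P$ is given by a nullhomotopy of $\sum u_i\hu_i:P\to K(\Z,4)$. It defines a class in the cohomology $H^4(B,P)$ of the mapping cone, which is $\Z$ for connected $B$. The two degree three classes are string classes precisely when this class is the generator defined by $\lambda(V)$ and its canonical trivialisation on $P$. In that case the nullhomotopy is induced by a homotopy $\lambda(V)\simeq\sum u_i\hu_i$ on $B$, that is, by a string structure $\eta$. Our trivialisation of $K_i$ induces the canonical nullhomotopy of $u_i\hu_i$, because the universal $S(L_i)$ and $S(\hL_i)$ have vanishing $H^3$.
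\end{rmk}

\section{T-dual string structures with fixed points}\label{sec:deg}

\subsection{Construction of the dual pair}

If a circle acts freely away from a fixed set of codimension two, the orbit space is a manifold with boundary. Over the interior we use the duality of Section \ref{sec:free}. Along the boundary we must say how the vector bundle extends over the fixed set.

\begin{defi}\label{def:datum}
A {\bf T-duality datum} over a manifold $B$ consists of
\begin{itemize}
\item a proper smooth map $p:Y\to B$, where $Y$ is a manifold with boundary;
\item a real vector bundle $V$ and Hermitian line bundles $L,\hL$ on $Y$;
\item a string structure $\eta$ on $V-T_p-K$;
\item on $\partial Y$, a splitting $V=Q\oplus V'$ with $Q$ Hermitian of rank three, and a unitary trivialisation of $L\otimes\hL\otimes\det Q$.
\end{itemize}
\end{defi}

Given a datum, let $X$ be the boundary of the disc bundle $D(L)\to Y$, with corners rounded:
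\[
X=S(L)\ \cup\ D(L|_{\partial Y}).
\]
The circle acts on $X$ with fixed set $\partial Y$ and orbit space $Y$. Let $V_X$ be $V$ on the first piece and $(Q\otimes L)\oplus V'$ on the second, glued at a unit vector $x\in L$ by $v\mapsto v\otimes x$ on $Q$. Define $(\hX,V_{\hX})$ in the same way from $\hL$. We call $(X,V_X)$ and $(\hX,V_{\hX})$ the {\bf dual pair} of the datum. Since $TX+\R=TY+L$, we have
\[
V_X-T_{X/B}=(V-T_p-K)+N_X+\R,\qquad N_X:=K+(V_X-V)-L,
\]
and similarly for $\hX$, with $N_{\hX}=K+(V_{\hX}-V)-\hL$.

Let $G_0=U(1)^2$ be the structure group of $(L,\hL)$, and $G=U(3)\times U(1)$ that of $(Q,L)$. The relation $\hL=(L\otimes\det Q)^{-1}$ defines a homomorphism $G\to G_0$. We use the same letters for representations and associated bundles, and write $(\,\cdot\,)_{hG}$ for the Borel construction.

\begin{lem}\label{lem:NX}
The bundles $N_X$ and $N_{\hX}$ have canonical string structures. Hence so do $V_X-T_{X/B}$ and $V_{\hX}-T_{\hX/B}$, and the classes $w_\varphi(X),w_\varphi(\hX)\in E^*(B)$ are defined.
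\end{lem}

\begin{proof}
The bundle $N_X$ is pulled back from a complex virtual bundle on the homotopy pushout
\[
\mathbf X=S(L)_{hG_0}\ \cup_{S(L)_{hG}}\ D(L)_{hG}\ \simeq\ BU(1)\cup_{BU(3)}BG .
\]
The restriction $H^*(BG)\to H^*(BU(3))$ is onto. So $H^*(\mathbf X)$ injects into $H^*(BU(1))\oplus H^*(BG)$, with coefficients in $\Z$ or $\Z/2$. On $BU(1)$ the bundle is trivial. On $BG$ it is $K+Q\otimes L-Q-L$, so $c_1=2u$ and
\begin{equation}\label{eq:p1}
p_1=2u\hu+2u\,c_1(Q)+3u^2-u^2=2u\,(u+\hu+c_1(Q))=0 .
\end{equation}
Now apply Lemma \ref{lem:unique}. The argument for $\hX$ is the same.
\end{proof}

If $Y=B$ and $p$ is the identity, we recover Definition \ref{def:free} with $n=1$.

\begin{rmk}
The last item of Definition \ref{def:datum} is dictated by the symmetry between the two sides. Suppose that we twist line summands of $V|_{\partial Y}$, with Chern classes $y_i$, by arbitrary powers $L^{n_i}$. Put $k=\frac12(\sum n_i^2-1)$. Then \eqref{eq:p1} becomes $2u(\hu+ku+\sum n_iy_i)$ on $X$, and $2\hu(u+k\hu+\sum n_iy_i)$ on $\hX$. The two linear factors agree exactly when $k=1$, that is, when three of the $n_i$ are $\pm1$ and the others vanish.
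\end{rmk}

\subsection{The defect class}

From now on $E$ is complex oriented. We compute the difference between the two sides of a dual pair. Let $T^4\subset G$ be the maximal torus and let $y_1,y_2,y_3$ be the weights of $Q$. Thus $y_1+y_2+y_3+u+\hu=0$, and $y_1,y_2,u,\hu$ is a basis of the character lattice. Recall that $E^*(BG)$ injects into $E^*(BT^4)$.

\begin{thm}\label{thm:defect}
There is a class $\delta\in E^4(BG)$ such that, for every T-duality datum,
\begin{equation}\label{eq:defect}
w_\varphi(\hX)-w_\varphi(X)=(p|_{\partial Y})_!\big(\delta(Q,L)\,e(V')\big),
\end{equation}
where the right hand side is formed with the Thom class $U_\varphi(V-T_p-K)\,U_\C(K-Q)$. On $BT^4$,
\begin{equation}\label{eq:delta}
\delta=\frac{z(u-\hu)\prod_i z(y_i)}{z(u)\,z(-\hu)}\left(1+\frac{\theta(\hu)\prod_i\theta(y_i+u)}{\theta(u-\hu)\prod_i\theta(y_i)}-\frac{\theta(u)\prod_i\theta(y_i+\hu)}{\theta(u-\hu)\prod_i\theta(y_i)}\right).
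\end{equation}
\end{thm}

To prove this we compactify the conics of Section \ref{sec:free}. Consider the smooth complex $G_0$-surface
\[
\cZ=\big\{(\tau,[x_0:x_1],[\hat x_0:\hat x_1])\in J\times\PP(\C\oplus L)\times\PP(\C\oplus\hL^{-1})\ :\ x_1\hat x_1=\tau x_0\hat x_0\big\},
\]
with its proper projection $q:\cZ\to J$. It is the blow-up of $J\times\PP(\C\oplus L)$ at a point, and it retracts onto $q^{-1}(0)$, a union of two spheres. The curves $F=\{x_0=0\}$ and $\hF=\{\hat x_0=0\}$ are disjoint sections of $q$. They are the zero sections of the charts $J\times L^{-1}$ and $J\times\hL$ with fibre coordinates $x_0/x_1$ and $\hat x_0/\hat x_1$. Their complement is $\cZ^\circ=L\oplus\hL^{-1}$, on which $q(x,\hat x)=x\hat x$. The only critical value of $q$ is $0$.

Let $H=\mathcal O(\hF-F)$. This equivariant line bundle is canonically trivial on $\cZ^\circ$. Put
\[
N=K+Q\otimes H-Q-T_q .
\]
On $\cZ^\circ$ we have $N=K-T_q=-\C$, which is $G_0$-equivariant. So $N$ is defined on the homotopy pushout
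\[
\boldsymbol\Omega=\cZ^\circ_{hG_0}\ \cup_{\cZ^\circ_{hG}}\ \cZ_{hG}.
\]
There are three fixed points in $\cZ$, with the following weights:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 &0\in\cZ^\circ& F\cap q^{-1}(0)&\hF\cap q^{-1}(0)\\ \hline
T\cZ& u,\ -\hu& u-\hu,\ -u& u-\hu,\ \hu\\
H&0&u&\hu
\end{array}
\end{equation}

\begin{lem}\label{lem:N}
The bundle $N$ has a unique string structure on $\boldsymbol\Omega$ inducing its complex orientation.
\end{lem}

\begin{proof}
The ring $H^*_G(\cZ)$ is a free $H^*(BG)$-module on even generators, and it maps onto $H_G^*(\cZ^\circ)=H^*(BG)$. So $H^*(\boldsymbol\Omega)$ injects into $H^*(BG_0)\oplus H^*_G(\cZ)$, also modulo $2$. By Lemma \ref{lem:unique} it suffices to check that $w_2(N)$ and $p_1(N)$ vanish on $\cZ_{hG}$.

The form $dx\wedge d\hat x$ has simple poles along $F$ and $\hF$, so $c_1(T_q)=[F]+[\hF]$ equivariantly. Therefore $c_1(N)=2[\hF]-4[F]$ is even. By localisation, $p_1(N)$ is determined by its values at the fixed points. By \eqref{eq:table}, the restrictions of $N$ to these points are
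\[
-\C,\qquad K+Q\otimes L-Q-L^{-1},\qquad K+Q\otimes\hL-Q-\hL .
\]
All three have $p_1=0$, by \eqref{eq:p1} and its analogue for $\hL$.
\end{proof}

Given a datum, attach a collar to obtain $Y^+=Y\cup(\partial Y\times[0,1])$, and extend all the data constantly. Choose a section $\tau$ of $J$ which is transverse to zero on $Y^+$ and on $\partial Y^+$. Let $Z^+\to Y^+$ be the family of conics $x_1\hat x_1=\tau x_0\hat x_0$. It is a transverse pullback of $q$, so it is a manifold with relative tangent bundle $T_q$. Its boundary $Z$ lies over $\partial Y^+\cong\partial Y$. We equip $Z$ with $V_Z=(Q\otimes H)\oplus V'$. Stably $V_Z-T_{Z/B}=(V-T_p-K)+N$, so this bundle has a string structure.

\begin{lem}\label{lem:cob}
We have $w_\varphi(\hX)-w_\varphi(X)=w_\varphi(Z)$.
\end{lem}

\begin{proof}
Take thin disjoint disc bundles $D(L^{-1})$ and $D(\hL)$ around the parts of $F$ and $\hF$ that lie over $Y$. Remove their interiors from $Z^+$ and round the corners. We obtain a manifold $\Omega$, proper over $B$, with boundary
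\[
\partial\Omega=Z\ \sqcup\ -\partial D(L^{-1})\ \sqcup\ -\partial D(\hL),
\]
where orientations are taken relative to $Y$. The Hermitian metric identifies $D(L^{-1})$ with $D(L)$ and reverses the orientation. So $\partial\Omega=Z\sqcup X\sqcup-\hX$.

Let $V_\Omega$ be $V$ over $Y$ and $(Q\otimes H)\oplus V'$ over the collar, glued by the trivialisation of $H$ on $\cZ^\circ$. Near $F$ we have $H=L$, and this trivialisation is the section $x_1/x_0$. Near $\hF$ we have $H=\hL$, and it is the section $\hat x_0/\hat x_1$. Up to positive factors these are the unit vectors used to define $V_X$ and $V_{\hX}$. Hence $V_\Omega$ restricts to $V_Z$, $V_X$ and $V_{\hX}$.

The part of $\Omega$ over $Y$ avoids $F$ and $\hF$, so there is a classifying map $\Omega\to\boldsymbol\Omega$. Moreover $V_\Omega-T_{\Omega/B}=(V-T_p-K)+N$, which has a string structure by Lemma \ref{lem:N}. On $Z$ it is the given one. On $X$, we scale $\tau$ to zero in the chart $J\times L^{-1}$. This shows that the classifying map factors up to homotopy through a map $\mathbf X\to\boldsymbol\Omega$. The latter pulls $N$ back to the universal $N_X$ with $L^{-1}$ in place of the last summand $L$, that is, to the same real bundle with the opposite orientation. By the uniqueness of string structures on $\mathbf X$, the boundary structure on $X$ is that of Lemma \ref{lem:NX}, with the sign indicated above. The same argument applies to $\hX$, without the change of orientation.
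\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Using the complex orientation of $q$, define
\[
\delta=q_!\big(\eps(N)\,e(Q\otimes H)\big)\in E^4(J_{hG})=E^4(BG).
\]
The string Thom class of $V_Z-T_{Z/B}$ factors as
\[
U_\varphi(V-T_p-K)\,U_\C(K-Q)\cdot\eps(N)\,U_\C(Q\otimes H)\,U_\C(-T_q).
\]
Integrate first along $Z\to\partial Y$. By transverse base change, and since $\tau$ is homotopic to the zero section, this gives $\delta(Q,L)$. So \eqref{eq:defect} follows from Lemma \ref{lem:cob}.

All tangent weights in \eqref{eq:table} are primitive. Since $\cZ$ retracts onto two spheres with weights $u$ and $-\hu$, a class $\alpha\in E^*(\cZ_{hT^4})$ is determined by its values $\alpha_o$ at the three fixed points $o$. After inverting Euler classes we thus have $\alpha=\sum_o(i_o)_!\big(\alpha_o/e(T_o\cZ)\big)$, and therefore
\[
q_!\alpha=\sum_o\alpha_o\,\frac{z(u-\hu)}{e(T_o\cZ)} .
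\]
Take $\alpha=\eps(N)e(Q\otimes H)$. The first fixed point contributes the factor in front of the bracket in \eqref{eq:delta}. Divided by this factor, the other two contributions are the theta monomials of the restrictions of $N$, namely
\[
\frac{\theta(u)\,\theta(-\hu)\prod\theta(y_i+u)}{\theta(u-\hu)\,\theta(-u)\prod\theta(y_i)}
\qquad\text{and}\qquad
\frac{\theta(u)\,\theta(-\hu)\prod\theta(y_i+\hu)}{\theta(u-\hu)\,\theta(\hu)\prod\theta(y_i)} .
\]
Now \eqref{eq:delta} follows from $\theta(-\chi)=-\theta(\chi)$.
\end{proof}

Rename the basis $(y_1,y_2,u,\hu)$ as $(a,b,t,t')$, so that $y_3=-(t+t'+a+b)$. Formula \eqref{eq:delta} then gives the following criterion.

\begin{cor}\label{cor:W}
The class $\delta$ vanishes if and only if the {\bf three-term identity} holds:
\begin{multline}\label{eq:W}
\theta(t+a)\theta(t+b)\theta(t')\theta(t'+a+b)-\theta(t'+a)\theta(t'+b)\theta(t)\theta(t+a+b)\\
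=\theta(a)\theta(b)\theta(t'-t)\theta(t+t'+a+b).
\end{multline}
\end{cor}

\section{From T-duality to elliptic cohomology}\label{sec:ell}

\subsection{T-duality invariant orientations}

In \eqref{eq:defect} the contributions of different boundary components might cancel. So we need data in which only one component contributes.

Enlarge $T^4$ to a torus $T^5$ with one more basis character $v$. Let $Q_1$ be the representation with weights $y_1,y_2,y_3$, and $Q_0$ the one with weights $-u,\ v,\ -v-\hu$. Both have determinant $(L\otimes\hL)^{-1}$. Let $M$ be a closed manifold with maps $M\to BT^5$ and $f:M\to B$, and with a string structure on $Q_0+Q_1-T_f-K$. Then
\begin{equation}\label{eq:test}
Y=M\times[0,1],\qquad V=Q_0\oplus Q_1,\qquad Q=Q_j\ \text{ on }\ M\times\{j\}
\end{equation}
is a T-duality datum. Its dual pair consists of two $S^2$-bundles over $M$.

\begin{lem}\label{lem:test}
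For the datum \eqref{eq:test} we have $w_\varphi(\hX)-w_\varphi(X)=\pm f_!\big(\delta(Q_1,L)\,e(Q_0)\big)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:defect} it suffices to show that $\delta(Q_0,L)=0$. Substitute the weights of $Q_0$ in \eqref{eq:delta}. All denominators remain primitive. The second term in the bracket contains the factor $z(0)=0$. The fraction in the third term becomes
\[
\frac{\theta(u)\,\theta(\hu-u)\,\theta(v+\hu)\,\theta(-v)}{\theta(u-\hu)\,\theta(-u)\,\theta(v)\,\theta(-v-\hu)}=1 .
\]
So the bracket is $1+0-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\delta=0$, then $\varphi$ is T-duality invariant by Theorem \ref{thm:defect}.

Conversely, let $\varphi$ be T-duality invariant. Take $M=(\mathbb{CP}^k)^5\subset BT^5$, and choose a complex vector bundle $R$ on $M$ such that $R+Q_0+Q_1-K$ is stably trivial. Let $f$ be the zero section of $B=\PP(R\oplus\C)$. Then $T_f=-R$, so $Q_0+Q_1-T_f-K$ has a string structure. Up to a unit of $E^0(M)$, the map $f_!$ in Lemma \ref{lem:test} is the complex oriented pushforward. It is injective, because pushforward along $B\to M$ is a left inverse. Hence $\delta\cdot e(Q_0)$ vanishes on $M$. As $k$ is arbitrary, it vanishes on $BT^5$. The weights of $Q_0$ are primitive, so $e(Q_0)$ is not a zero divisor, and $\delta=0$.

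By Corollary \ref{cor:W}, $\varphi$ is therefore T-duality invariant if and only if \eqref{eq:W} holds. By Proposition \ref{pro:curve}, this happens if and only if its theta system comes from a Weierstrass curve.
\end{proof}

\begin{rmk}\label{rmk:tmf}
The cuspidal cubic, the nodal cubic and the Tate curve give ordinary integration, the $\hat A$-genus and the Witten genus. Theorem \ref{thm:B} also applies to complex orientable theories such as $\tmf_1(3)$ and height two Morava $E$-theory, with the orientations induced from that of $\tmf$ \cite{AHR}. It does not apply to $\tmf$ itself, which is not complex orientable. For compact dual pairs with fixed points, our results show that the two classes in $\pi_*\tmf$ differ by an element killed by a power of $6$. We expect that they are equal, but do not prove it.
\end{rmk}

\subsection{String bordism modulo T-duality}

We now take $E=\MString[\six]$ with its tautological string orientation, and put $\cA=\pi_*E$. At each prime $p\ge5$, $\MString$ is a wedge of even suspensions of $BP$ \cite{HR}. So $\cA$ is concentrated in even degrees, and $E$ is complex orientable. Let $I\subset\cA$ be the ideal generated by the coefficients of the power series $\delta\in E^4(BT^4)$. We deduce Theorem \ref{thm:C} from three lemmas.

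\begin{lem}\label{lem:ideal}
For every CW complex $S$ we have $\cT_*(S)[\six]=I\cdot E_*(S)$.
\end{lem}

\begin{proof}
Consider a datum over a point with a map $Y\to S$. The cobordism of Lemma \ref{lem:cob} maps to $S$, so the proof of \eqref{eq:defect} also works in homology. It expresses the difference of the two zero loci as the slant product of $\delta$ with a class in $E_*(BG\times S)$, namely the fundamental class of the zero locus of $V'$ in $\partial Y$. Now $E_*(BG\times S)=E_*(BG)\otimes_{\cA}E_*(S)$, and $E_*(BT^4)\to E_*(BG)$ is onto. So the difference lies in $I\cdot E_*(S)$.

Conversely, consider closed manifolds $M\to BT^5\times S$ with a string structure on $Q_0+Q_1-TM-K$. By the Pontryagin--Thom construction and the Thom isomorphism for the complex bundle $Q_0+Q_1-K$, their fundamental classes $[M]$ generate $E_*(BT^5\times S)$ over $\Z[\six]$. By Lemma \ref{lem:test}, the slant product of $\delta$ with $e(Q_0)\cap[M]$ lies in $\cT_*(S)[\six]$. Cap product with the Euler class of a primitive character is onto, since this is true on $\mathbb{CP}^\infty$. The map $E_*(BT^5\times S)\to E_*(BT^4\times S)$ is onto as well. Hence we obtain the slant products of $\delta$ with all classes in $E_*(BT^4)\otimes_{\cA}E_*(S)$, and these form $I\cdot E_*(S)$.
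\end{proof}

\begin{lem}\label{lem:rigid}
Let $g_1,g_2:\cA\to A$ be ring homomorphisms. If the two induced formal group laws are strictly isomorphic by an isomorphism that preserves the cubical structures, then $g_1=g_2$.
\end{lem}

\begin{proof}
A homomorphism $\MU_*E=\cA[b_1,b_2,\dots]\to A$ is the same as a homomorphism $\cA\to A$ together with a strict change of coordinate on the induced formal group. Using the given isomorphism, extend $g_1$ and $g_2$ to $\MU_*E$ so that, in the new coordinates, the two group laws and the two cubical structures coincide. By the result of \cite{AHS} recalled in Section \ref{sec:pre}, the extensions agree on the image of $\MU_*\MUs[\six]\to\MU_*E$.

This map is onto. Indeed, complexification followed by realification, $BO\langle8\rangle\to BU\langle6\rangle\to BO\langle8\rangle$, induces multiplication by $2$ on homotopy groups. So the second map is onto in $\MU[\frac12]$-homology. Since oriented bundles are $\MU[\frac12]$-orientable, the same holds for the Thom spectra.
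\end{proof}

Put $\mathrm{MF}=\Z[\six,c_4,c_6]=\pi_*\tmf[\six]$. The Witten genus $\omega:\cA\to\mathrm{MF}$ is induced by the string orientation of $\tmf[\six]$. The theta system of this orientation comes from the curve \cite{AHS,AHR}
\[
C_0:\quad \y^2=\x^3-\tfrac{c_4}{48}\,\x-\tfrac{c_6}{864}.
\]

\begin{lem}\label{lem:MF}
The Witten genus induces an isomorphism $\cA/I\cong\mathrm{MF}$.
\end{lem}

\begin{proof}
Let $g:\cA\to\cA/I$ be the projection. By Proposition \ref{pro:curve} and Corollary \ref{cor:W}, $\omega$ kills $I$, so $\omega=\bar\omega g$ for a homomorphism $\bar\omega:\cA/I\to\mathrm{MF}$.

By \eqref{eq:delta}, the theta system over $\cA/I$ satisfies \eqref{eq:W}. So it comes from a Weierstrass curve $C$, by Proposition \ref{pro:curve}. Since $6$ is invertible, completing the square and the cube identifies $C$ with the base change of $C_0$ along some $j:\mathrm{MF}\to\cA/I$, and this identification is strict on formal groups. Lemma \ref{lem:rigid} now gives $g=j\omega$. Hence $j\bar\omega$ is the identity.

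It follows that $\bar\omega j$ is the identity on the image of $\omega$. This image spans $\mathrm{MF}$ rationally, since there are almost parallelisable manifolds of dimensions $8$ and $12$ with nonzero $\hat A$-genus. As $\mathrm{MF}$ is torsion free, $\bar\omega j$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Part (i) follows from Lemmas \ref{lem:ideal} and \ref{lem:MF}. They also give
\[
\big(\MString_*(S)/\cT_*(S)\big)[\six]=E_*(S)\otimes_{\cA}\mathrm{MF}.
\]
The module $\MU_*E=\MU_*\MU\otimes_{\MU_*}\cA$ is flat over $\MU_*$, because at each prime $p\geq5$ it is a sum of copies of $\MU_*BP$. This means that $\cA$ is Landweber exact, so $E_*(S)=\MU_*(S)\otimes_{\MU_*}\cA$. After inverting $\Delta$, the group above thus becomes $\MU_*(S)\otimes_{\MU_*}\mathrm{MF}[\Delta^{-1}]$. This is $\TMF_*(S)[\six]$, by the Landweber exactness of elliptic cohomology \cite{LRS,Fr}.
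\end{proof}

\appendix
\section{Appendix: the three-term identity and Weierstrass curves}\label{app}

\begin{pro}\label{pro:curve}
A theta system over a commutative ring $A$ satisfies \eqref{eq:W} if and only if it comes from a Weierstrass curve over $A$.
\end{pro}

\begin{proof}
Multiply \eqref{eq:W} by $\theta(a+b)$ and divide by $\theta(a)\theta(b)\theta(t)\theta(t')\theta(t+a+b)\theta(t'+a+b)$. This shows that it is equivalent to
\begin{equation}\label{eq:Ws}
s(a,b,t)-s(a,b,t')=s(t,-t',t'+a+b).
\end{equation}

We first check \eqref{eq:Ws} for $s_C$. After clearing denominators it is an identity of power series, so it suffices to treat the universal curve over $\Z[a_1,a_2,a_3,a_4,a_6]$. Embed this ring in $\C$. The curve becomes a complex torus, and
\[
s_C(a,b,t)=\zeta(a)+\zeta(b)+\zeta(t)-\zeta(t+a+b)
\]
for the Weierstrass $\zeta$-function, since both sides have the same divisor and the same leading term in $t$. As $\zeta$ is odd, \eqref{eq:Ws} follows.

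Now assume \eqref{eq:W}. We construct the curve in four steps. We write $\cM(a,b)$ for the ring $\cM_\Lambda$ of the lattice with basis $a,b$, and similarly for more variables.

\smallskip\noindent\emph{Step 1: the function $\x$.} Put
\[
P(t,a)=\frac{\theta(a+t)\,\theta(a-t)}{\theta(a)^2\,\theta(t)^2}\ \in\ z(t)^{-2}z(a)^{-2}A[[z(t),z(a)]].
\]
By (T1) and (T2), the coefficient of $z(t)^{-2}$ is $1$. Setting $b=-a$ in \eqref{eq:W} gives $P(t,a)-P(t',a)=P(t,t')$. Let $\x(t)$ be the coefficient of $z(a)^0$ in $P(t,a)$. Then
\begin{equation}\label{eq:x}
P(t,t')=\x(t)-\x(t'),\qquad \x(t)=z(t)^{-2}+\cdots,\qquad \x(-t)=\x(t).
\end{equation}

\smallskip\noindent\emph{Step 2: the function $\y$.} For $a+b+c=0$ put
\begin{equation}\label{eq:l}
\ell(t;a,b,c)=\frac{\theta(t-a)\,\theta(t-b)\,\theta(t-c)}{\theta(t)^3\,\theta(a)\,\theta(b)\,\theta(c)}=-s(-a,-b,t)\,P(t,c).
\end{equation}
This is symmetric in $a,b,c$. It is a Laurent series in $z(t)$ with coefficients in $d^{-1}A[[z(a),z(b)]]$, where $d=z(a)z(b)z(c)$. By (T2) and (T3), its leading term is $-z(t)^{-3}$. There are unique $\mu,\nu\in d^{-1}A[[z(a),z(b)]]$ such that
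\[
\bar\ell=\ell+\mu\,\x(t)+\nu
\]
has no terms $z(t)^{-2}$ and $z(t)^0$. We claim that $\bar\ell$ has coefficients in $A$.

Let $h$ be a new variable and put $\Gamma(t)=\ell(t;a,b,c)-\ell(t;a+h,b-h,c)$. The right hand side of \eqref{eq:Ws} depends on $a,b$ only through $a+b$. So $s(-a,-b,t)-s(-a-h,-b+h,t)$ is unchanged when $t$ is replaced by $t'$. By \eqref{eq:l}, this says that
\[
\Gamma(t)\,P(t',c)=\Gamma(t')\,P(t,c).
\]
Comparing coefficients of $z(t')^{-2}$, we see that $\Gamma(t)$ is an $\cM(a,b,h)$-multiple of $\x(t)-\x(c)$. Hence $\bar\ell$ is invariant under $(a,b,c)\mapsto(a+h,b-h,c)$. By symmetry it is also invariant under $(a,b,c)\mapsto(a,b+h',c-h')$. Composing the two substitutions, we find that each coefficient $r/d$ of $\bar\ell$ satisfies
\[
r(a,b)\,d(a',b')=r(a',b')\,d(a,b)
\]
for independent variables $a',b'$. The coefficient of $z(a')^2z(b')$ in $d(a',b')$ is $-1$. So $r\in A\cdot d$, which proves the claim. Writing $\y(t)$ for $\bar\ell$, we have
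\begin{equation}\label{eq:y}
\ell(t;a,b,c)=\y(t)-\mu\,\x(t)-\nu,\qquad \y(t)=-z(t)^{-3}+\cdots\ \in A((z(t))).
\end{equation}

\smallskip\noindent\emph{Step 3: the cubic equation.} Since $\x$ has leading coefficient $1$, a polynomial in $\x$ over $\cM(a,b)$ which lies in $A((z(t)))$ has coefficients in $A$. From $\theta(-\chi)=-\theta(\chi)$ we get
\[
\ell(-t;a,b,c)=-\ell(t;-a,-b,-c),\qquad \ell(t;a,b,c)\,\ell(-t;a,b,c)=-P(t,a)P(t,b)P(t,c).
\]
By the first identity and \eqref{eq:y}, $\y(t)+\y(-t)$ is a polynomial in $\x(t)$ of degree at most one. So
\begin{equation}\label{eq:neg}
\y(-t)=-\y(t)-a_1\x(t)-a_3,\qquad a_1,a_3\in A .
\end{equation}
The second identity now reads
\begin{equation}\label{eq:cubic}
\y^2+a_1\x\y+a_3\y=(\x-\x(a))(\x-\x(b))(\x-\x(c))+(\mu\x+\nu)(\mu\x+\nu+a_1\x+a_3),
\end{equation}
where $\x=\x(t)$ and $\y=\y(t)$. The right hand side is a monic cubic in $\x$, and the left hand side lies in $A((z(t)))$. So the cubic is $\x^3+a_2\x^2+a_4\x+a_6$ with $a_2,a_4,a_6\in A$. This defines a Weierstrass curve $C$ over $A$.

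\smallskip\noindent\emph{Step 4: the group law and the cubical structure.} Since $-\x(t)/\y(t)=z(t)+\cdots$, the map $\iota(t)=(\x(t),\y(t))$ is an isomorphism of pointed formal schemes onto $\hat C$, with derivative $1$. By \eqref{eq:x} and \eqref{eq:neg} it commutes with inversion.

The series $\ell$ is divisible by $z(t-a)z(t-b)z(t-c)$. So the points $\iota(a),\iota(b),\iota(c)$ lie on the line $\y=\mu\x+\nu$. Over $\cM(a,b)$ the element $\x(a)-\x(b)=P(a,b)$ is a unit, so this line is the chord through $\iota(a)$ and $\iota(b)$. By \eqref{eq:cubic}, its third intersection with $C$ is $\iota(c)$. Hence $\iota(a)+\iota(b)=-\iota(c)=\iota(a+b)$. As $A[[z(a),z(b)]]$ embeds in $\cM(a,b)$, the map $\iota$ is a strict isomorphism of formal groups.

Finally, \eqref{eq:x}, \eqref{eq:l} and \eqref{eq:y} give
\[
s(-a,-b,t)=-\frac{\y(t)-\mu\,\x(t)-\nu}{\x(t)-\x(c)},
\]
which is $s_C(-a,-b,t)$ by \eqref{eq:sC}.
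\end{proof}

\end{document}
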